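# Descent sets for representations of affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A descent basis of a module for an affine Hecke algebra is a basis adapted to the $(-1)$-eigenspaces of all the generators $T_0,\dots,T_n$ at once. We determine the relative position of these eigenspaces in every finite dimensional module, for every root system. It follows that every irreducible module has a descent basis, apart from $2^n-2$ modules indexed by connected ribbon shapes. As a consequence, Ram's generalized standard tableaux of skew shape have cyclic descent sets, with the same exceptions. In Type A this is a theorem of Adin, Reiner and Roichman.

## 0. Introduction

Ram [Ra1] defined shapes and standard Young tableaux for an arbitrary root system in order to describe irreducible modules for affine Hecke algebras. One of the problems he posed was to generalize the theory of descents and the major index. This paper is about descents.

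An affine Hecke algebra has generators $T_0,T_1,\dots,T_n$, each with eigenvalues $q$ and $-1$. One would like a module to have a basis in which every vector carries a descent set, so that the vectors with a descent at $i$ span the $(-1)$-eigenspace of $T_i$. For $T_1,\dots,T_n$ alone this is always possible. With $T_0$ included it can fail: in Type $A_2$ there is an irreducible module in which the eigenspaces are three different lines in a plane.

The main theorem says that this example and its exterior power analogues account for every failure. I shall prove, uniformly for all root systems, that

(a) in any finite dimensional module, the configuration of eigenspaces is a direct sum of lines and of exterior powers of the reflection representation;

(b) an irreducible module has a descent basis unless it belongs to a connected ribbon other than the row and the column;

(c) with the same exceptions, the descent sets of the standard tableaux of a generalized skew shape extend to subsets of the affine Dynkin diagram, compatibly with the cyclic symmetry of that diagram;

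(d) these cyclic descent sets have a generating function which generalizes the one for the values $s_{\lambda/\mu}(1^k)$ of a skew Schur function.

Statement (b) covers all irreducible modules, including those whose weight spaces are not described by a single shape. The theorems are stated in Section 1. Section 2 is pure linear algebra, Sections 3 and 4 apply it to modules and to tableaux, and Section 5 gives examples.

*Remarks on the results in this paper*

(1) Cyclic descents of Weyl group elements were introduced by Cellini [Ce]; see also [DPS]. Rhoades [Rh] defined them for rectangular tableaux. Adin, Reiner and Roichman [ARR] proved that they exist for the tableaux of a classical skew shape exactly when the shape is not a connected ribbon. Their proof uses Postnikov's positivity theorem [Po] for Gromov–Witten invariants. In the present paper the relevant numbers are nonnegative because they count basis vectors.

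(2) Several ingredients are known.

- Descent bases of regular representations go back to Solomon [So] and Kazhdan and Lusztig [KL].
- The resolution in (3.2) is of the kind used in [Ka] and [OS].
- The calculation in (3.3) is the Hecke algebra form of the calculation of the cohomology of generalized Steinberg representations by Casselman and by Borel and Wallach [BW, Ch. X].
- The criterion in (2.5) is in [PP, Ch. 1, §7].
- Through Klyachko's description of toric bundles [Kl], Section 2 is an elementary form of Horrocks' theory [Ho] of bundles on projective space.

I include proofs of the forms which are needed.

(3) A descent basis makes a module into a $W$-graph in a weak sense, with edge weights which may depend on $i$ and on $q$. I do not claim the existence of $W$-graphs in the strict sense of [KL], which Gyoja [Gy] obtained for finite Coxeter groups.

(4) This settles only the descent part of Ram's problem. I do not obtain a major index which computes fake degrees. Also, Theorem 1.6 determines how many tableaux have each cyclic descent set, but it does not give a rule for reading that set from a tableau. Huang [Hu] has found such a rule in Type A.

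## 1. Descent bases and standard tableaux

**(1.1) Notations.** Let $R$ be an irreducible reduced crystallographic root system of rank $n\ge2$. Denote its simple roots by $\alpha_1,\dots,\alpha_n$, its Weyl group by $W$, its root lattice by $Q$ and its weight lattice by $P$. Put
$$I=\{1,\dots,n\},\qquad \tilde I=\{0,1,\dots,n\}.$$
Let $\varphi^\vee=\sum_{i\in I}a_i\alpha_i^\vee$ be the highest coroot and put $a_0=1$.

The group $\tilde W=W\ltimes Q$ is a Coxeter group with generators $s_i$, $i\in\tilde I$, where $s_0$ is the reflection in the hyperplane $\langle x,\varphi^\vee\rangle=1$. The group $\Omega=P/Q$ acts on $\tilde I$ by diagram automorphisms.

Let $q\ge1$ be real. The *affine Hecke algebra* $H$ is the $\mathbb C$-algebra with generators $T_i$, $i\in\tilde I$, subject to the braid relations of $\tilde W$ and
$$(T_i-q)(T_i+1)=0.$$
It has one dimensional modules $\mathrm{triv}$ and $\mathrm{sgn}$, on which every $T_i$ acts by $q$ and by $-1$ respectively.

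For $K\subseteq\tilde I$ let $W_K$ and $H_K$ be generated by the $s_i$ and the $T_i$ with $i\in K$. If $K\ne\tilde I$ then $W_K$ is finite and $H_K$ is semisimple.

**(1.2) Configurations and descent bases.** A *configuration* is a finite dimensional vector space $M$ with subspaces $M_i$, $i\in\tilde I$. A morphism is a linear map which respects each of the subspaces. Write
$$M_K=\bigcap_{i\in K}M_i,\qquad M_\emptyset=M.$$
A finite dimensional $H$-module is a configuration, with $M_i=\ker(T_i+1)$.

A *descent basis* of $M$ is a basis $B$, with a subset $\mathrm{cDes}(b)\subseteq\tilde I$ for each $b\in B$, such that
$$M_i=\mathrm{span}\{b\in B\mid i\in \mathrm{cDes}(b)\}\qquad\text{for all } i\in\tilde I.$$
For $D\subseteq\tilde I$, the *line* $\mathbb C_D$ is the one dimensional configuration whose $i$th subspace is nonzero exactly when $i\in D$. Thus $M$ has a descent basis if and only if it is a direct sum of lines.

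Let $E$ have basis $e_0,\dots,e_n$ and put $\delta=e_0+\dots+e_n$. For $0\le k\le n$ define a configuration
$$\Lambda^k=\Lambda^k(E/\mathbb C\delta),\qquad (\Lambda^k)_i=e_i\wedge\Lambda^{k-1}(E/\mathbb C\delta).$$
Sending $e_0$ to $-\varphi^\vee$ and $e_i$ to $a_i\alpha_i^\vee$ identifies it with the configuration, at $q=1$, of the $k$th exterior power of the reflection representation of $W$.

**(1.3) Theorem.** *Let $M$ be a finite dimensional $H$-module. As a configuration,*
$$M\cong(\text{a direct sum of lines})\ \oplus\ \bigoplus_{k=1}^{n-1}(\Lambda^k)^{\oplus h_k},\qquad h_k=\dim\mathrm{Ext}_H^{\,n-k}(\mathrm{sgn},M).$$
*The module $M$ has a descent basis if and only if $h_1=\dots=h_{n-1}=0$.*

**(1.4) Skew shapes and their modules.** Let $q>1$. By [Lu], $H$ has a basis $T_wX^\lambda$ with $w\in W$ and $\lambda\in Q$. Here $X^\lambda X^\mu=X^{\lambda+\mu}$ and
$$X^\lambda T_i=T_iX^{s_i\lambda}+(q-1)\frac{X^\lambda-X^{s_i\lambda}}{1-X^{-\alpha_i}}\qquad(i\in I).\tag{1.4a}$$
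The $W$-invariant elements of $\mathbb C[X]=\mathrm{span}\{X^\lambda\}$ are central. For $K\subseteq I$ let $H_{(K)}$ be the subalgebra generated by $H_K$ and $\mathbb C[X]$.

A vector $v$ has *weight* $\mu\in\mathbb R^n$ if $X^\lambda v=q^{\langle\mu,\lambda\rangle}v$ for all $\lambda$. Define $\rho$ by $\langle\rho,\alpha_i\rangle=1$ for $i\in I$. Then $\mathrm{triv}$ has weight $\rho$ and $\mathrm{sgn}$ has weight $-\rho$.

For dominant $\gamma$, let $Z(\gamma)$ and $P(\gamma)$ be the sets of positive roots on which $\gamma$ has the values $0$ and $1$. Let $R(w)=\{\alpha>0\mid w\alpha<0\}$. For $J\subseteq P(\gamma)$, the *standard tableaux of shape* $(\gamma,J)$ are the elements of
$$\mathcal F^{(\gamma,J)}=\{w\in W\mid R(w)\cap Z(\gamma)=\emptyset,\ R(w)\cap P(\gamma)=J\}.$$
The *descent set* of a tableau is $\mathrm{Des}(w)=\{i\in I\mid s_iw<w\}$.

*Skew shapes* are singled out by a condition on subsystems of rank at most two [Ra1, (1.4)]. All we need is the following result of Ram [Ra2, §3]. For a skew shape the axial distances $d_i(w)=\langle w\gamma,\alpha_i\rangle$ are nonzero. There is an irreducible module $L^{(\gamma,J)}$ with a basis of vectors $v_w$ of weight $w\gamma$, for $w\in\mathcal F^{(\gamma,J)}$, such that
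$$T_iv_w=c\,v_w+(1+c)\,v_{s_iw},\qquad c=\frac{q-1}{1-q^{-d_i(w)}}\qquad(i\in I).\tag{1.4b}$$
Here $v_{s_iw}=0$ if $s_iw\notin\mathcal F^{(\gamma,J)}$. Allowing $\lambda\in P$ makes it a module for the extended algebra $H\rtimes\Omega$.

The set $P(\rho)$ consists of the simple roots, and we identify it with $I$. The shapes $(\rho,J)$, $J\subseteq I$, are skew, and we call them the *connected ribbons*. The *row* $(\rho,\emptyset)$ gives $\mathrm{triv}$ and the *column* $(\rho,I)$ gives $\mathrm{sgn}$.

**(1.5) Theorem.** *Let $q>1$. An irreducible $H$-module has a descent basis if and only if it is not one of the modules $L^{(\rho,J)}$ with $0<|J|<n$. As a configuration, each of these exceptional modules is the direct sum of one copy of $\Lambda^{|J|}$ and some lines.*

**(1.6) Cyclic descents.** Letting $q\to1$ in (1.4b) replaces $c$ by $1/d_i(w)$ and gives a $W$-module $S^{(\gamma,J)}$. In Type A this is the skew Specht module.

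**Theorem.** *Let $(\gamma,J)$ be a skew shape which is not a connected ribbon. There is a map $\mathrm{cDes}$ from $\mathcal F^{(\gamma,J)}$ to the nonempty proper subsets of $\tilde I$, and an action of $\Omega$ on $\mathcal F^{(\gamma,J)}$, with the following properties.*

*(a) $\mathrm{cDes}(w)\cap I=\mathrm{Des}(w)$.*

*(b) $\mathrm{cDes}(\omega\cdot w)=\omega(\mathrm{cDes}(w))$ for $\omega\in\Omega$.*

*(c) The module $L^{(\gamma,J)}$ has a descent basis indexed by $\mathcal F^{(\gamma,J)}$, with descent sets $\mathrm{cDes}(w)$.*

*(d) If $\mathrm{cdes}(w)=\sum_{i\in\mathrm{cDes}(w)}a_i$, then*
$$\sum_{k\ge1}\dim\mathrm{Hom}_W\big(S^{(\gamma,J)},\mathbb C[P/kQ]\big)\,t^k=\frac{\sum_{w\in\mathcal F^{(\gamma,J)}}t^{\mathrm{cdes}(w)}}{\prod_{i=0}^n(1-t^{a_i})}.$$

For elements of $W$, the weighting of descents by the $a_i$ appears in [LP].

## 2. Configurations of subspaces

**(2.1) Locally split configurations.** Call a configuration *split* if it is a direct sum of lines. Call it *locally split* if, for each $j\in\tilde I$, it becomes a direct sum of lines when the $j$th subspace is forgotten. By the Krull–Schmidt theorem, both properties pass to direct summands.

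The dual $M^*$ has the subspaces $M_i^\perp$. We have
$$\mathbb C_D^*=\mathbb C_{\tilde I\setminus D},\qquad \mathrm{Hom}(\mathbb C_D,M)=M_D.$$

A sequence $0\to N\to F\to M\to0$ of locally split configurations is *admissible* if it becomes a split exact sequence of configurations whenever one index is forgotten. The dual of an admissible sequence is admissible.

**Lemma.** *Let $p\colon F\to M$ be a morphism of locally split configurations such that $F_K\to M_K$ is onto for all $K\ne\tilde I$. Give $N=\ker p$ the subspaces $N\cap F_i$. Then $0\to N\to F\to M\to0$ is admissible.*

*Proof.* Forget the index $j$. Then $M$ is a sum of lines $\mathbb C_D$ with $j\notin D$, and by hypothesis each of them lifts to $F$. So $p$ has a section $\sigma$, and $1-\sigma p$ is a morphism which projects $F$ onto $N$. In particular $N$ is a direct summand of a sum of lines. ∎

**(2.2) Cohomology.** For $K\subseteq\tilde I$ let $e_K$ be the wedge product of the $e_i$, $i\in K$, in increasing order. For $0\le k\le n$ put
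$$C^{n-k}(M)=\{f\colon\Lambda^k(E)\to M\ \text{linear}\mid f(e_K)\in M_K\text{ whenever }|K|=k\}=\bigoplus_{|K|=k}M_K.$$
The differential is $(df)(x)=f(\delta\wedge x)$. Let $\mathcal H^j(M)$ be the cohomology of this complex. Then
$$\mathcal H^0(M)=M_{\tilde I},\qquad \mathcal H^n(M)=M\Big/\sum_iM_i.$$
The groups $\mathcal H^j(M)$ with $0<j<n$ are the *middle cohomology*.

Only proper subsets $K$ occur in the complex. Hence an admissible sequence gives a long exact sequence in cohomology.

For $D\ne\tilde I$ the complex of $\mathbb C_D$ is the augmented chain complex of the simplex with vertex set $D$. For $D=\tilde I$ the top face is omitted. Therefore a line has no cohomology, except that
$$\mathcal H^n(\mathbb C_\emptyset)=\mathbb C,\qquad \mathcal H^0(\mathbb C_{\tilde I})=\mathbb C.\tag{2.2a}$$

**(2.3) Proposition.** *Let $0<k<n$.*

*(a) The morphisms $\Lambda^k\to M$ are the cocycles in $C^{n-k}(M)$.*

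*(b) $\Lambda^k$ is locally split. Its cohomology is one dimensional and lies in degree $n-k$.*

*(c) $\mathrm{End}(\Lambda^k)=\mathbb C$ and $(\Lambda^{n-k})^*\cong\Lambda^k$.*

*Proof.* (a) We have $\Lambda^k=\Lambda^k(E)/(\delta\wedge\Lambda^{k-1}(E))$, and its $i$th subspace is spanned by the $e_K$ with $i\in K$.

(b) For $1\le m\le n$ consider the sequence
$$0\longrightarrow\Lambda^{m-1}\xrightarrow{\ \delta\wedge\ }\Lambda^m(E)\longrightarrow\Lambda^m\longrightarrow0,$$
where $\Lambda^m(E)=\bigoplus_{|D|=m}\mathbb C_D$ has the descent basis $\{e_D\}$. Let $E'$ be the span of the $e_i$ with $i\ne j$. Then $E'\cong E/\mathbb C\delta$ and
$$\Lambda^m(E)=\big(\delta\wedge\Lambda^{m-1}(E')\big)\oplus\Lambda^m(E'),$$
compatibly with all subspaces of index $i\ne j$. So the terms are locally split and the sequence is admissible. Its middle term has no cohomology, by (2.2a). Since $\Lambda^0=\mathbb C_\emptyset$, the claim follows by induction on $m$.

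(c) The description by $E'$ shows that $(\Lambda^k)_K=0$ when $|K|=k+1$. So there are no nonzero coboundaries in degree $n-k$, and the first claim follows from (a) and (b). The second claim comes from the wedge product pairing. ∎

**(2.4) Proposition.** *For $1\le j\le n$ there are isomorphisms $\mathcal H^j(M)^*\cong\mathcal H^{n-j}(M^*)$, natural in the locally split configuration $M$.*

*Proof.* Use descending induction on $j$. For $j=n$ both sides are $\bigcap_iM_i^\perp$.

Let $j<n$. Put $F=\bigoplus_{D\ne\tilde I}M_D\otimes\mathbb C_D$ and let $N$ be the kernel of the evaluation map $F\to M$. By Lemma 2.1 this gives an admissible sequence, which is functorial in $M$.

By (2.2a), $F$ has cohomology only in degree $n$, and $F^*$ has cohomology only in degree $0$. The long exact sequences give
$$\mathcal H^j(M)=\ker\big(\mathcal H^{j+1}(N)\to\mathcal H^{j+1}(F)\big),$$
$$\mathcal H^{n-j}(M^*)=\mathrm{coker}\big(\mathcal H^{n-j-1}(F^*)\to\mathcal H^{n-j-1}(N^*)\big).$$
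By induction, the two maps on the right are naturally dual to each other. ∎

**(2.5) Proposition.** *A locally split configuration $M$ with no middle cohomology is split.*

*Proof.* Use induction on the largest size $r(M)$ of a set $K$ with $M_K\ne0$, starting from $r(0)=-1$.

For each $D\subseteq\tilde I$ choose a complement $U_D$ to $\sum_{i\notin D}M_{D\cup\{i\}}$ in $M_D$. Put $F=\bigoplus_DU_D\otimes\mathbb C_D$. Descending induction on $|K|$ shows that $F_K\to M_K$ is onto for every $K$, including $K=\tilde I$. The map is bijective when $|K|\ge r(M)$. So we have an admissible sequence $0\to N\to F\to M\to0$ with $r(N)<r(M)$.

Neither $F$ nor $M$ has middle cohomology, and $\mathcal H^0(F)\to\mathcal H^0(M)$ is onto. Hence $N$ has no middle cohomology, and $N$ is split by induction.

Now consider the dual sequence $0\to M^*\to F^*\to N^*\to0$. The map $(F^*)_K\to(N^*)_K$ is onto for $K\ne\tilde I$, by admissibility. It is also onto for $K=\tilde I$, because
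$$\mathcal H^1(M^*)\cong\mathcal H^{n-1}(M)^*=0.$$
So every line in a decomposition of $N^*$ lifts to $F^*$, and the sequence splits. Thus $M^*$ is a direct summand of the split configuration $F^*$, and $M$ is split. ∎

**(2.6) Theorem.** *A locally split configuration $M$ is a direct sum of lines and of the $\Lambda^k$ with $0<k<n$. The multiplicity of $\Lambda^k$ is $\dim\mathcal H^{n-k}(M)$.*

*Proof.* By (2.5) and induction on $\dim M$, it suffices to split off a copy of $\Lambda^k$ whenever $0<k<n$ and $\mathcal H^{n-k}(M)\ne0$.

Let $\xi$ be a nonzero linear form on $\mathcal H^{n-k}(M)$. By (2.4) it corresponds to a class in $\mathcal H^k(M^*)$. By (2.3a), this class is the image of the class of the identity of $\Lambda^{n-k}$ under a morphism $\Lambda^{n-k}\to M^*$. Dualize this morphism to get
$$\psi\colon M\longrightarrow(\Lambda^{n-k})^*\cong\Lambda^k.$$
Since the isomorphism in (2.4) is natural, $\xi$ factors through $\mathcal H^{n-k}(\psi)$.

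Choose a cocycle $\phi\colon\Lambda^k\to M$ on whose class $\xi$ does not vanish. Then the class of $\psi\phi$ is nonzero. By (2.3c), $\psi\phi$ is a nonzero scalar, so $\Lambda^k$ is a direct summand of $M$.

The multiplicities follow from (2.2a) and (2.3b). ∎

## 3. Modules for the affine Hecke algebra

**(3.1) Proposition.** *Let $K\subseteq\tilde I$ and $\epsilon\in\{-1,q\}$. There is a basis $\{b_w\mid w\in W_K\}$ of $H_K$ such that, for each $i\in K$,*
$$\{h\in H_K\mid T_ih=\epsilon h\}=\mathrm{span}\{b_w\mid s_iw<w\}.$$

*Proof.* Let $D=\{i\mid s_iw<w\}$. The group $W_D$ is finite, and $w=w_Dw'$, where $w_D$ is its longest element and the lengths add. Put
$$b_w=\sum_{u\in W_D}(\epsilon/q)^{\ell(u)}\,T_uT_{w'}.$$
Then $T_ib_w=\epsilon b_w$ for $i\in D$. Also $b_w$ is a nonzero multiple of $T_w$ plus shorter terms, so the $b_w$ form a basis.

Suppose $T_ih=\epsilon h$. Then $h$ is a combination of the elements $(1+(\epsilon/q)T_i)T_u$ with $s_iu>u$. So each term $T_w$ of greatest length in $h$ has $s_iw<w$. Subtract the corresponding multiples of the $b_w$ and use induction on length. ∎

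**(3.2) Proof of Theorem 1.3.** Let $K\ne\tilde I$. Since $H_K$ is semisimple, $M$ is a direct summand of a free $H_K$-module. By (3.1) with $\epsilon=-1$, the configuration $M$ is therefore locally split. In view of Theorem 2.6 and (2.2a), it remains to show that
$$\mathcal H^j(M)=\mathrm{Ext}^j_H(\mathrm{sgn},M).\tag{3.2a}$$

For $K\subseteq\tilde I$ put
$$A^K=H\Big/\sum_{i\in K}H(T_i+1)=H\otimes_{H_K}\mathrm{sgn}.$$
The projections between these modules, with the usual signs, form a complex
$$0\to A^\emptyset\to\bigoplus_{|K|=1}A^K\to\cdots\to\bigoplus_{|K|=n}A^K\to A^{\tilde I}=\mathrm{sgn}\to0.$$

Apply the right-handed version of (3.1) to $H$, with $\epsilon=q$. It shows that $A^K$ has as a basis the images of those $b_w$ for which $ws_i>w$ for all $i\in K$. The other $b_w$ map to zero.

So the complex is a direct sum over $w\in\tilde W$. The summand for $w$ is the augmented cochain complex of the simplex with vertex set $\{i\mid ws_i>w\}$. This set is never empty, since $\tilde W$ is infinite. Hence the complex is exact.

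For $K\ne\tilde I$ the module $A^K$ is projective, and $\mathrm{Hom}_H(A^K,M)=M_K$. This proves (3.2a). ∎

*Remark.* The proof uses only that the Coxeter group is infinite and that the algebras $H_K$, $K\ne\tilde I$, are finite dimensional and semisimple. With the evident change in the coefficients of $b_w$, it also proves Theorem 1.3 for arbitrary positive unequal parameters.

**(3.3) Proof of Theorem 1.5.** Let $M$ be irreducible. If the center of $H$ acts differently on $M$ and on $\mathrm{sgn}$, then all the groups $\mathrm{Ext}^j_H(\mathrm{sgn},M)$ vanish and $M$ has a descent basis.

Otherwise $M$ has a weight $w\rho$ with $w\in W$. It is then a quotient of the principal series module $H\otimes_{\mathbb C[X]}\mathbb C_{w\rho}$. The weights of this module are the elements of $W\rho$, each occurring once. So there is only one irreducible module with the weight $w\rho$, and it is $L^{(\rho,J)}$ with $J=\{i\in I\mid ws_i<w\}$. By Theorem 1.3 it now suffices to prove that
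$$\dim\mathrm{Ext}^j_H(\mathrm{sgn},L^{(\rho,J)})=\begin{cases}1&\text{if } j=n-|J|,\\ 0&\text{otherwise.}\end{cases}\tag{3.3a}$$
For $J=\emptyset$ this follows from (3.2a) and (2.2a), since $\mathrm{triv}$ is the line $\mathbb C_\emptyset$.

For $K\subseteq I$ let $N^K=\mathrm{Hom}_{H_{(K)}}(H,\mathrm{triv})$. As $H$ is free over $H_{(K)}$,
$$\mathrm{Ext}^j_H(\mathrm{sgn},N^K)=\mathrm{Ext}^j_{H_{(K)}}(\mathrm{sgn},\mathrm{triv}).$$
If $K\ne I$, there is a nonzero dominant $\lambda\in Q$ fixed by $W_K$. Then $X^\lambda$ is central in $H_{(K)}$. It acts on $\mathrm{triv}$ and $\mathrm{sgn}$ by the different scalars $q^{\pm\langle\rho,\lambda\rangle}$. Hence
$$\mathrm{Ext}^j_H(\mathrm{sgn},N^K)=0\qquad\text{for all } j\text{ and all }K\ne I.\tag{3.3b}$$

The $N^K$ are submodules of $N^\emptyset$, they decrease as $K$ grows, and $N^I=\mathrm{triv}$. By (1.4a), the weights of $N^K$ are the $w\rho$ such that $ws_i>w$ for all $i\in K$, each occurring once.

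Put $K_0=I\setminus J$. The weights of $N^{K_0}/\sum_{j\in J}N^{K_0\cup\{j\}}$ are exactly those of $L^{(\rho,J)}$, so this quotient is $L^{(\rho,J)}$. The inclusions, with signs, give a complex
$$0\to N^I\to\cdots\to\bigoplus_{A\subseteq J,\ |A|=2}N^{K_0\cup A}\to\bigoplus_{j\in J}N^{K_0\cup\{j\}}\to N^{K_0}\to L^{(\rho,J)}\to0.$$

This complex is exact. On a weight of $L^{(\rho,J)}$ it reduces to an isomorphism between the last two terms. On any other weight $w\rho$ of $N^{K_0}$ it is the augmented chain complex of the nonempty simplex $\{j\in J\mid ws_j>w\}$.

By (3.3b), $\mathrm{Ext}^j_H(\mathrm{sgn},L^{(\rho,J)})=\mathrm{Ext}^{j+|J|}_H(\mathrm{sgn},\mathrm{triv})$. This proves (3.3a). ∎

**(3.4) Representations of the Weyl group.** Take $q=1$ and view a $W$-module $V$ as a $\tilde W$-module on which $Q$ acts trivially.

**Corollary.** *A finite dimensional $W$-module has a descent basis if and only if it contains none of the $\Lambda^k$ with $0<k<n$.*

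*Proof.* The $W$-module $H^j(Q,\mathbb C)$ is $\Lambda^j$, and $\Lambda^j\otimes\mathrm{sgn}\cong\Lambda^{n-j}$. Hence
$$\mathrm{Ext}^{n-k}_{\tilde W}(\mathrm{sgn},V)=\mathrm{Hom}_W(\Lambda^k,V),$$
and Theorem 1.3 applies. ∎

## 4. Cyclic descents of standard tableaux

In this section $q>1$ and $(\gamma,J)$ is a skew shape. Write $L=L^{(\gamma,J)}$ and $\mathcal F=\mathcal F^{(\gamma,J)}$.

**(4.1) Proposition.** *For $K\subseteq I$, $\ \dim L_K=\#\{w\in\mathcal F\mid K\subseteq\mathrm{Des}(w)\}$.*

*Proof.* Call a weight $\mu$ *negative* if $\langle\mu,\alpha_i\rangle<0$ for all $i\in K$. Since $\gamma$ is dominant and the axial distances are nonzero, $K\subseteq\mathrm{Des}(w)$ holds exactly when $w\gamma$ is negative.

Consider finite dimensional $H_{(K)}$-modules $N$ spanned by weight vectors whose weights satisfy $\langle\mu,\alpha_i\rangle\ne0$ for $i\in K$. Let $\nu(N)$ be the total dimension of the negative weight spaces. We shall show that $\dim N_K=\nu(N)$. Both sides are additive in exact sequences, because $H_K$ is semisimple.

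Let $v=\sum v_\mu$ be a nonzero vector in $N_K$, written as a sum of weight vectors. Let $i\in K$ and $d=\langle\mu,\alpha_i\rangle$. By (1.4a), $(T_i+1)v_\mu$ is the sum of
$$\frac{q-q^{-d}}{1-q^{-d}}\,v_\mu$$
and a vector of weight $s_i\mu$. If $d>0$ the coefficient is nonzero. Since $(T_i+1)v=0$, it follows that $v_\mu\ne0$ and $d>0$ together imply $v_{s_i\mu}\ne0$. Repeating this step, we find that $v$ has a nonzero component of negative weight. Thus $\dim N_K\le\nu(N)$.

For the reverse inequality, let $N$ be irreducible with a negative weight $\mu$. Then $N$ is a quotient of $N'=H_{(K)}\otimes_{\mathbb C[X]}\mathbb C_\mu$. The weights of $N'$ are the elements of $W_K\mu$, each occurring once, and only $\mu$ is negative. So $\nu(N)=1$, and $\nu$ vanishes on the other composition factors of $N'$.

As an $H_K$-module $N'$ is the regular module, so $\dim N'_K=1$. By the inequality already proved, this dimension must be contributed by $N$. ∎

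**(4.2) Proof of Theorem 1.6.** By Theorem 1.5, $L$ has a descent basis $B$. For every $K\subseteq\tilde I$,
$$\dim L_K=\#\{b\in B\mid K\subseteq\mathrm{cDes}(b)\}.\tag{4.2a}$$
Compare this with (4.1) and use inclusion-exclusion. For each $D\subseteq I$, the number of $b$ with $\mathrm{cDes}(b)\cap I=D$ equals the number of $w\in\mathcal F$ with $\mathrm{Des}(w)=D$. A bijection $\mathcal F\to B$ which matches these sets gives (a) and (c).

A basis vector with descent set $\tilde I$ would span a submodule $\mathrm{sgn}$ of $L$. One with empty descent set would give a quotient $\mathrm{triv}$. Neither occurs, since $L$ is irreducible and the shape is not a connected ribbon.

Because $L$ extends to $H\rtimes\Omega$, we have $\dim L_{\omega K}=\dim L_K$ for $\omega\in\Omega$. By (4.2a), the fibres of $\mathrm{cDes}$ over $D$ and $\omega D$ have the same size. Number the elements of each fibre, and let $\omega$ send the $m$th element over $D$ to the $m$th element over $\omega D$. This action satisfies (b).

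It remains to prove (d). The matrices (1.4b) and those of the $X^\lambda$ depend continuously on $q\ge1$. At $q=1$ they give $S=S^{(\gamma,J)}$, with $Q$ acting trivially.

Let $K\ne\tilde I$. The multiplicity of $\mathrm{triv}$ in the restriction of $L$ to $H_K$ is the rank of an idempotent which depends continuously on $q$, so it is constant. Therefore
$$\dim S^{W_K}=\dim\Big(L\Big/\sum_{i\in K}L_i\Big)=\#\{w\in\mathcal F\mid\mathrm{cDes}(w)\cap K=\emptyset\}.\tag{4.2b}$$

The $W$-orbits on $P/kQ$ correspond to the points of $P$ in the closed fundamental alcove dilated by $k$. These points are the tuples $(m_0,\dots,m_n)$ of nonnegative integers with $\sum a_im_i=k$. The stabilizer of such a point is the image in $W$ of $W_K$, where $K=\{i\mid m_i=0\}$.

By Frobenius reciprocity and (4.2b), $\dim\mathrm{Hom}_W(S,\mathbb C[P/kQ])$ counts the pairs $(w,m)$ such that $\sum a_im_i=k$ and $m_i>0$ for all $i\in\mathrm{cDes}(w)$. Summing the geometric series gives (d). ∎

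**(4.3) Connected ribbons.** For $(\rho,J)$ with $0<|J|<n$, even the numerical conclusion (4.2a) cannot be achieved. Suppose that $\mathrm{Des}$ had an extension $\mathrm{cDes}$ satisfying (4.2a) for all $K$. By (3.2a) and (3.3a), the number of tableaux with empty cyclic descent set would be
$$\sum_{K\subseteq\tilde I}(-1)^{|K|}\dim L_K=(-1)^{|J|}\ne0.$$
But the only element of $W$ without descents is the identity, and it is not in $\mathcal F^{(\rho,J)}$.

## 5. Examples in Types A and D

**(5.1) Type A.** Let $R$ be of Type $A_{N-1}$. By [Ra1, (3.5)], the standard tableaux of a classical skew shape $\lambda/\mu$ with $N$ boxes form a set $\mathcal F^{(\gamma,J)}$. The set $\mathrm{Des}$ is the usual descent set. Here $\tilde I=\mathbb Z/N\mathbb Z$, the group $\Omega$ acts by rotation, and every $a_i$ is $1$. So parts (a) and (b) of Theorem 1.6 give the existence theorem of [ARR].

*Example.* For the shape $(3,2)$, with a slash separating the rows, we have the following table.

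| tableau | 123/45 | 124/35 | 125/34 | 134/25 | 135/24 |
|---|---|---|---|---|---|
| $\mathrm{Des}$ | $\{3\}$ | $\{2,4\}$ | $\{2\}$ | $\{1,4\}$ | $\{1,3\}$ |
| $\mathrm{cDes}$ | $\{0,3\}$ | $\{2,4\}$ | $\{0,2\}$ | $\{1,4\}$ | $\{1,3\}$ |

The last row is forced by (a) and (b). By (c), it describes the relative position of the five eigenspaces in this module completely.

For the ribbon $(2,1)$ the module has dimension $2$ and its configuration is $\Lambda^1$. This is the example of three lines in a plane from the introduction.

**(5.2) Type $D_4$.** Let $\alpha_2$ be the central node, and record a weight by its values on $\alpha_1,\dots,\alpha_4$. For $\gamma=(0,1,0,0)$ there is a skew shape with the two tableaux $s_1s_3s_4s_2$ and $s_2s_1s_3s_4s_2$. Their weights are
$$(-1,2,-1,-1)\qquad\text{and}\qquad(1,-2,1,1),$$
so their descent sets are $\{1,3,4\}$ and $\{2\}$.

The group $\Omega$ permutes $\{0,1,3,4\}$ transitively. Hence the cyclic descent sets are $\{0,1,3,4\}$ and $\{2\}$. Since $a_2=2$ and the other $a_i$ are $1$, the series in Theorem 1.6(d) is
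$$\frac{t^2+t^4}{(1-t)^4(1-t^2)}.$$
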